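\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ope}[thm]{Operation}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{A Polynomial Bound on Reidemeister Moves\\ for Destabilizing Virtual Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a virtual link diagram with $c$ real crossings can be changed into a diagram of minimal supporting genus by a number of Reidemeister moves bounded by a fixed polynomial in $c$. In particular, polynomially many moves make any virtual diagram of a classical link classical, and untangle any virtual diagram of the trivial knot.
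\end{abstract}

\section{Introduction}

A \emph{classical link} is a closed $1$-manifold tamely embedded in the $3$-sphere, and a \emph{knot} is a link with one component. Kauffman \cite{Kau} introduced \emph{virtual links} by allowing a second kind of crossing in diagrams. They can be regarded as links in thickened closed oriented surfaces, up to isotopy and up to adding or removing unused handles \cite{CKS}. The least genus needed to carry a virtual link $L$ is its \emph{supporting genus} $sg(L)$, and $L$ is classical exactly when $sg(L)=0$.

Ichihara, Nishimura and Tani \cite{INT} proved that deciding whether a virtual knot is classical is in NP, and left the case of links open. Their witness is a sequence of normal surfaces. It shows that a classical diagram exists, but not how many Reidemeister moves are needed to reach one.

For classical diagrams, the number of moves has been studied intensively. Hass and Lagarias \cite{HL} gave an exponential bound for untangling the trivial knot. Lackenby replaced it by a polynomial \cite{L1}, and recently gave a polynomial bound for each fixed link type \cite{L2}. Hass and Nowik \cite{HN} gave a quadratic lower bound.

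These upper bounds do not apply to virtual diagrams. If a thickened surface is embedded in the $3$-sphere, an isotopy of the link need not stay inside it. Moreover, a knot in a thickened surface can be trivial as a virtual knot without bounding a disk. Manturov \cite{Ma} for knots, and Boden and Rushworth \cite{BR} for links, showed that a diagram of minimal genus can always be obtained by making some real crossings virtual. Their results give no bound on the number of moves. We prove a polynomial bound that is independent of both the genus and the link type.

\begin{thm}\label{thm:main}
There is a polynomial $P$ with the following property. Let $D$ be a diagram of a virtual link $L$ with $c$ real crossings. Then at most $P(c)$ Reidemeister moves take $D$ to a diagram $D^*$ of supporting genus $sg(L)$. Moreover, $D^*$ can be chosen to be $D$ with some real crossings made virtual.
\end{thm}

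\begin{cor}\label{cor:main}
\begin{enumerate}
\item A virtual diagram of a classical link with $c$ real crossings can be made classical by at most $P(c)$ moves.
\item A virtual diagram of the trivial knot with $c$ real crossings can be made trivial by at most $P(c)+(236c)^{11}$ moves.
\item For each classical link $L$ there is a polynomial $P_L$ such that any two virtual diagrams of $L$ with at most $c$ real crossings are related by at most $P_L(c)$ moves.
\end{enumerate}
\end{cor}

The sequence of moves in the first statement is also a witness for classical link recognition, the problem posed in \cite{INT}. Theorem \ref{thm:main} is deduced from a result on a fixed surface.

\begin{thm}\label{thm:surface}
Let $D$ be a diagram of a link $K\subset\cS\times I$, where $\cS$ is a closed connected oriented surface. Let $\gamma\subset\cS$ be an essential simple closed curve such that $K$ can be isotoped off $\gamma\times I$. Let $N$ bound the genus of $\cS$, the numbers of crossings and components of $D$, and $|D\cap\gamma|$. Then $N^{O(1)}$ Reidemeister moves on $\cS$ take $D$ to a diagram disjoint from a curve isotopic to $\gamma$.
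\end{thm}

The proof follows Lackenby's strategy in \cite{L1}, which builds on Dynnikov's simplification of arc presentations \cite{Dy}. A surface of exponential size is simplified by removing many parallel vertices of valence two at once, and large flat regions are excluded by normal surface theory. We describe surfaces by rectangles, in the manner of Dynnikov and Prasolov \cite{DP}.

Three further ingredients are needed. First, we construct a theory of rectangular links in $\cS\times I$ in which every vertex of valence two can be removed without enlarging the link. Second, an annulus, unlike a disk, may have no such vertex, and we analyze these flat annuli directly. Third, destabilizations must be performed one after another, and a polynomial growth at each step would be fatal. We avoid it by lifting the sequence of moves to a covering space and running it backwards.

Section 2 recalls virtual links and contains the covering arguments. Section 3 constructs rectangular links and the associated triangulations. Section 4 treats normal annuli. The theorems are proved in Section 5, and Section 6 lists the questions that remain.

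\section{Virtual links}

\subsection{Diagrams and moves}

As in \cite{INT}, we identify a virtual link diagram with its oriented Gauss code. Thus moves that only reroute an arc through virtual crossings are not counted. A \emph{move} is one of the three Reidemeister moves on real crossings. A diagram on an oriented surface has a Gauss code, and a Reidemeister move on the surface is a move on this code.

Conversely, each code is realized by a unique diagram on a closed oriented surface, possibly disconnected, whose complementary regions are disks. This is the \emph{supporting surface} of $D$. The sum of the genera of its components is denoted by $sg(D)$, and it is at most the number of real crossings. The minimum of $sg(D)$ over the diagrams of $L$ is $sg(L)$.

\subsection{Virtual links in thickened surfaces}

Suppose that a link $K\subset\cS\times I$ has been isotoped off $\gamma\times I$, where $\gamma$ is a simple closed curve. A \emph{destabilization} cuts $\cS$ along $\gamma$, caps it off with disks, and discards the components that carry no part of $K$.

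\begin{thm}[Kuperberg \cite{K}]\label{thm:K}
Any representative of a virtual link $L$ can be reduced by destabilizations to a representative of genus $sg(L)$. Two classical diagrams of the same virtual link represent the same classical link.
\end{thm}

We call $\gamma$ a \emph{destabilizing curve} if it is essential and $K$ can be isotoped off $\gamma\times I$.

\begin{lem}\label{lem:exists}
If $sg(D)>sg(L)$, then some component of the supporting surface of $D$ contains a destabilizing curve.
\end{lem}

\begin{proof}
A destabilization along an inessential curve preserves the genus, and splits off a sublink that lies in a ball. This ball can be shrunk and moved off any annulus. So if the remaining link has a destabilizing curve, the original link has one too. Now apply Theorem \ref{thm:K}.
\end{proof}

We count moves by the following general position argument. Suppose that $\cS$ is assembled from squares. An isotopy $K_\lambda$ of a link has \emph{complexity at most $n$} if its trace in $\cS\times I\times[0,1]$ is a union of $n$ semialgebraic pieces. Each piece must lie over one square, and be defined by boundedly many polynomials of bounded degree. Here and below, all bounds and implied constants are absolute.

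\begin{lem}\label{lem:count}
An isotopy of complexity $n$ changes the diagram by $O(n^3)$ moves.
\end{lem}

\begin{proof}
Put the projection in general position by a small perturbation of bounded degree. A move occurs only when three projected arcs meet in a point, two are tangent, one passes an end of another, or one has a cusp. Each event is a condition of bounded degree on at most three pieces. Hence each triple of pieces causes boundedly many moves.
\end{proof}

\subsection{Lifting to a covering space}

In this subsection $D$ is a connected diagram with $c\ge1$ crossings, $\cS$ is its supporting surface, and $K\subset\cS\times I$ is the corresponding link.

Let $\gamma$ be a destabilizing curve. For each component of $\cS-\gamma$, take the covering of $\cS$ associated with its fundamental group, and let $\widehat\cS$ be the disjoint union of these coverings. It consists of a copy of $\cS-\gamma$ with open collars attached. A link in $(\cS-\gamma)\times I$ lifts to this copy. So an isotopy from $K$ to such a link lifts to an isotopy in $\widehat\cS\times I$, which starts at a lift $\widehat K$ of $K$. The diagram $\widehat D$ of $\widehat K$ is obtained from $D$ by deleting the crossings whose two strands lift to different places. This is the construction underlying \cite{Ma,BR}.

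\begin{lem}\label{lem:lift}
The diagram $\widehat D$ has fewer crossings than $D$. If the isotopy consists of $m$ moves, then $D$ and $\widehat D$ are related by at most $2m$ moves.
\end{lem}

\begin{proof}
If no crossing were deleted, the connected graph $D$ would lift to $\widehat\cS$. This is impossible, because $\pi_1(D)\to\pi_1(\cS)$ is onto and the coverings are nontrivial.

Let $D'$ be the last diagram of the isotopy. Its lift has the same Gauss code as $D'$. Each move in $\cS$ lifts to a move or leaves the lifted code unchanged. So we can pass from $D$ to $D'$ by $m$ moves, and from $D'$ to $\widehat D$ by the lifted moves in reverse order.
\end{proof}

\begin{lem}\label{lem:short}
If there is a destabilizing curve, then there is one that meets $D$ in at most $4c$ points.
\end{lem}

\begin{proof}
Construct $\widehat\cS$ and $\widehat D$ from some destabilizing curve $\gamma_0$. Compressing the collars gives an embedding $\iota:\widehat\cS\to\cS-\gamma_0$ homotopic to the covering map. Applying $\iota$ to the lifted isotopy shows that $K$ is isotopic to a link with diagram $\iota(\widehat D)$. Let $U$ be a thin regular neighborhood of $\widehat D$.

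Suppose that a component of $\iota(\partial U)$ is essential. Then it is a destabilizing curve. It is homotopic to the projection of a component of $\partial U$, which meets $D$ at most four times near each deleted crossing and nowhere else. A non-simple curve homotopic to a simple one has an embedded monogon or bigon \cite{HS}. Deleting the monogon, or exchanging the sides of the bigon, reduces the self-intersections and adds no intersection with $D$. So we obtain the required simple curve.

Otherwise, since $\iota(U)$ misses $\gamma_0$, it lies in a union of disks. Then every essential simple closed curve is destabilizing, and we take an essential simple cycle in the graph dual to $D$.
\end{proof}

\section{Triangulations of thickened surfaces}

From here until the proof of Theorem \ref{thm:surface}, we use the notation of that theorem. Let $g\ge1$ be the genus of $\cS$.

\subsection{A quadrangulation}

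\begin{lem}\label{lem:quad}
There is a quadrangulation $R$ of $\cS$, with $O(N)$ edges and meeting $D$ in $N^{O(1)}$ points, which has the following properties.
\begin{enumerate}
\item Each edge joins a black vertex to a white vertex, and separates a face of sign $+$ from a face of sign $-$.
\item Every vertex has degree six if $g\ge2$, and degree four if $g=1$.
\item The curve $\gamma$ is the core of an annulus made of two faces. The two boundary circles of this annulus are disjoint cycles of length two.
\item These two cycles are the only closed walks of length two freely homotopic to $\gamma$.
\end{enumerate}
\end{lem}

We call this annulus a \emph{strip}, and the two cycles the \emph{walls}. When $g=1$, the other two faces form a second strip between the same walls.

\begin{proof}
Extend $D\cup\gamma$ to a triangulation of size $O(N)$. If $g=1$, choose a short curve meeting $\gamma$ once, and let $R$ be the $2\times2$ grid parallel to these two curves.

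Let $g\ge2$, and cut $\cS$ along $\gamma$. After a subdivision, there is a simplexwise linear Morse function that is constant on the boundary. Take one level between each pair of consecutive critical values. Each level meets each edge at most once. Discarding inessential and redundant curves leaves a pants decomposition of $\cS$ that contains $\gamma$ and meets $D$ polynomially often. If the same pair of pants lies on both sides of $\gamma$, its third boundary curve lies in a four-holed sphere. Replace that curve by a short one separating the two copies of $\gamma$.

Cut each pair of pants by three short seams into a black and a white hexagon. Slide the ends of the seams by less than a full turn, so that along each pants curve black meets white. Let $R$ be the dual graph of this hexagonal decomposition. Give a face of $R$ the sign $+$ if, in its boundary orientation, the edges dual to seams run from black to white. Then the first three properties hold.

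Make each face a unit square. All cone angles are $3\pi$, so the metric is nonpositively curved and $\gamma$ is a geodesic of length two. A closed walk of length two homotopic to $\gamma$ is then also a geodesic, and it cobounds a flat cylinder with $\gamma$. Both walls contain cone points, so this walk is a wall.
\end{proof}

\subsection{Rectangular links}

For each edge $e$ of $R$, take a square $Q_e=[0,1]^2$ with coordinates $(x,y)$. For each $+$ face, glue the squares of its four edges around their corners $(0,1)$ as follows. Two consecutive edges meeting at a black vertex are glued along the sides $x=0$. Two meeting at a white vertex are glued along the sides $y=1$. For each $-$ face, do the same around the corners $(1,0)$, using the sides $x=1$ and $y=0$. All gluings preserve the coordinates.

The result is a closed surface $T$. The points $(0,1)$ and $(1,0)$ are called \emph{joints}, and $T$ is flat at them. The points $(1,1)$ and $(0,0)$ are the \emph{top} and \emph{bottom marked points}.

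The squares of the edges at a black vertex form a \emph{horizontal cylinder}, whose circumference is at least four. Each of its boundary circles carries marked points spaced two apart, and the marked points of the two circles alternate. A circle $y=\mathrm{const}\in(1/4,3/4)$ in this cylinder is a \emph{horizontal line} of \emph{height} $y$. White vertices give \emph{vertical cylinders} and \emph{vertical lines} in the same way.

Let $X$ be the quotient of $T\times[0,1]$, with last coordinate $\tau$, obtained by collapsing each component of each level set of $y$ at $\tau=0$, and of $x$ at $\tau=1$. Each $Q_e\times[0,1]$ becomes a tetrahedron. The image of $T\times\{0,1\}$ is the \emph{binding}. The segments over the top and bottom marked points form graphs $\Gamma_+$ and $\Gamma_-$.

Each tetrahedron is the join of an edge of $\Gamma_+$ and an edge of $\Gamma_-$. The quadrilateral midway between these edges has four vertices, corresponding to the two ends of $e$ and the two faces at $e$. These quadrilaterals fit together to form $\cS$, so the join coordinates identify
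\[
X-(\Gamma_+\cup\Gamma_-)=\cS\times(0,1).
\]
The binding consists of the fibers over the vertices of $R$. The segment over $(x,y)\in Q_e$ runs from height $y$ over the black end of $e$ to height $x$ over the white end. It bulges towards the $+$ face if $y>x$, and towards the $-$ face if $y<x$.

\begin{defi}
A \emph{rectangular link} consists of finitely many lines and finitely many \emph{nodes}. Each node is an intersection point of a horizontal and a vertical line of the collection, and each line contains exactly two nodes. The link is the union of the segments over the nodes.
\end{defi}

\begin{lem}\label{lem:rect}
An isotopy of complexity $N^{O(1)}$ takes $K$ to a rectangular link with $N^{O(1)}$ lines.
\end{lem}

\begin{proof}
By Lemma \ref{lem:quad}, we can realize $K$ as a polygon with $N^{O(1)}$ edges that misses the binding. Its projection to $T$ is a diagram with $N^{O(1)}$ crossings that misses the marked points. As in \cite{Cr}, redraw this diagram square by square using short horizontal and vertical segments on distinct lines, with the vertical segment having larger $\tau$ at each crossing. This is a planar isotopy followed by a bounded change at each crossing, and has polynomial complexity. Finally, push the horizontal segments to $\tau=0$ and the vertical ones to $\tau=1$.
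\end{proof}

\subsection{The triangulation associated with a rectangular link}

Let $K$ be rectangular. The \emph{grid} consists of the lines of $K$ and the circles at heights $1/4$ and $3/4$ in all cylinders. It cuts $T$ into rectangular \emph{cells} and into \emph{boxes}, one around each marked point. Remove the boxes. The cells are arranged in \emph{rows} and \emph{columns}. A row is either closed, or is \emph{open} and runs from a box through a joint to a box. The same holds for columns.

For each cell take a tetrahedron, the join of a \emph{row edge} and a \emph{column edge}, and glue these tetrahedra according to the adjacency of the cells. The other four edges of a tetrahedron lie over the corners of the cell. We obtain a triangulation $\cT(K)$ of a space $M$. This space arises from $X$ by removing a regular neighborhood of $\Gamma_+\cup\Gamma_-$ and collapsing some boundary disks to arcs. Hence $M\cong\cS\times I$. It does not depend on $K$, and adding grid lines only subdivides it.

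The link $K$ lies in the $1$-skeleton. The edges of closed rows and columns make up the binding of $M$, while those of open rows and columns lie in $\partial M$. We fix an upper bound $t=N^{O(1)}$ for the number of tetrahedra, valid for all rectangular links with as many lines as $K$.

Let $s,s'$ be the two edges of $R$ that cross $\gamma$. The squares $Q_s$ and $Q_{s'}$ touch at the two joints of the strip. Their eight sides form four segments of length two, which we call the \emph{boundary segments}. Two of these join the top corners of $Q_s$ and $Q_{s'}$, one horizontally and one vertically.

These two segments determine a normal curve $\beta_+$ in $\partial M$. It crosses the edges of the corresponding open row and column, and the edges over the points $(3/4,3/4)$ of $Q_s$ and $Q_{s'}$. The other two segments determine $\beta_-$ in the same way. The curves $\beta_\pm$ lie in different components of $\partial M$ and are homotopic to $\gamma$. Together they meet each edge at most once.

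\section{Normal surface theory}

\subsection{Annuli of least weight}

A \emph{spanning annulus} is a properly embedded annulus in $M-K$ with boundary $\beta_+\cup\beta_-$. One exists, because $K$ can be isotoped off $\gamma\times I$. The \emph{weight} of a surface is the pair consisting of its number of intersections with the binding and its number of intersections with all edges. Weights are ordered lexicographically. Let $V(K)$ be the first entry of the least weight of a spanning annulus.

The usual normalization procedure increases the intersection with no edge. It keeps the boundary fixed, since each boundary edge is met at most once. Its compressions only split off spheres, since $\gamma$ is essential. So there is a normal spanning annulus of least weight.

The next proof is the argument of Jaco and Oertel \cite{JO}. We include it because our weight is not the usual one.

\begin{lem}\label{lem:JO}
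A normal spanning annulus $F$ of least weight is not a normal sum $F_1+F_2$ with $F_2$ closed and nonempty.
\end{lem}

\begin{proof}
Suppose otherwise, and choose such a sum with as few intersection curves as possible. The closed surface $F_2$ is two-sided, so each intersection curve is two-sided in both summands. The regular switch along it leaves two curves in $F$, joined by a \emph{trace annulus} that misses the edges. These curves cut $F$ into \emph{patches}.

Suppose that no patch is a disk. Then neither summand has a sphere component. There are no projective planes in $M$. No disk or M\"obius band is bounded by $\beta_\pm$, since $\gamma$ is essential and is not a proper power. As $\chi(F_1)+\chi(F_2)=0$, every component has Euler characteristic zero. So $F_1$ contains a spanning annulus of smaller weight, a contradiction.

Let $E$ be a disk patch of least weight, and let $B$ be the trace annulus at $\partial E$. The other component of $\partial B$ is null-homotopic, so it bounds a disk $E'\subset F$. Replacing $E'$ by $B$ and a parallel copy of $E$ gives a spanning annulus. Hence $E'$ weighs no more than $E$. Since $E'$ contains a disk patch, the two weights are equal.

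Suppose that $E$ and $E'$ leave $B$ on opposite sides. Surgery of $F$ along $B$ then gives a spanning annulus, together with a torus if $E\subset E'$. The total weight is unchanged, but some face of the triangulation now contains an arc with both ends on one edge. Discarding the torus or removing this arc reduces the weight. So $E$ and $E'$ leave $B$ on the same side.

If $E'$ is a patch, then $E$ and $E'$ belong to different summands. Exchanging them gives a sum with fewer intersection curves. Hence $E'$ properly contains a disk patch $E_1$. This patch again has least weight, and the annulus $E'-E_1$ misses the edges. Repeat the argument with $E_1$, and so on. The sequence of patches eventually cycles. The annuli in one cycle join up to form a closed, possibly singular, surface that misses the edges. But this surface follows $F_1\cup F_2$ and changes sheets only by regular switches, so it meets the faces in normal arcs. This is a contradiction.
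\end{proof}

\begin{cor}\label{cor:exp}
$V(K)\le 2^{O(t)}$.
\end{cor}

\begin{proof}
Write $F$ as a sum of fundamental normal surfaces. By Lemma \ref{lem:JO} each has nonempty boundary, so there are at most eight of them. Each coordinate of a fundamental surface is at most $t2^{7t+2}$ \cite{HLP,HL}.
\end{proof}

\subsection{Rectangular annuli}

\begin{defi}\label{def:rectann}
A \emph{rectangular surface} for $K$ consists of finitely many lines distinct from those of $K$, the four boundary segments, and finitely many rectangles immersed in $T$, called \emph{faces}. The sides of the faces lie on these lines and segments, and the following conditions hold.
\begin{enumerate}
\item Each line and boundary segment is covered by sides with disjoint interiors.
\item Each corner of a face is shared with exactly one other face, which occupies the opposite quadrant. The exceptions are four \emph{free corners}, at the marked corners of $Q_s$ and $Q_{s'}$. At each of these, one face occupies the quadrant in that square.
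\item No corner of a face, node of $K$ or marked point lies in the interior of a face.
\end{enumerate}
\end{defi}

These data define an abstract surface tiled by quadrilaterals. Its \emph{vertices} are the lines and boundary segments, its \emph{edges} are the corners, and its \emph{tiles} are the faces. If this surface is an annulus, we call it a \emph{rectangular annulus}.

By the third condition, a face either lies in a cylinder, or contains a joint and lies in the four squares around it. In both cases its interior is embedded.

\begin{lem}\label{lem:dict}
A normal spanning annulus meeting the binding in $V$ points determines a rectangular annulus with $V$ lines. Conversely, if there is a rectangular annulus with $V$ lines, then $V(K)\le V$.
\end{lem}

\begin{proof}
For each point of the annulus on a row edge, draw a line or boundary segment along that row, keeping the order of the points. Do the same for columns. To each normal disk assign a region of its cell, containing exactly the corners of the cell whose edges the disk meets.
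\begin{itemize}
\item A triangle gives the part of the cell on one side of its line.
\item A quadrilateral missing the row and column edges gives the whole cell.
\item Any other quadrilateral gives two opposite quadrants at the crossing of its two lines. We call this crossing a corner.
\end{itemize}
The regions fit together across the sides of the cells. After adding the free corners in the boxes, they form flat surfaces whose corners are convex right angles. A flat surface without corners would belong to a closed component. So all of them are rectangles, by the Gauss--Bonnet formula. The third condition of Definition \ref{def:rectann} holds because a tetrahedron contains only one type of quadrilateral, and because the annulus misses $K$.

Conversely, refine the grid until each row and column contains at most one line of the rectangular annulus. In each cell, place the normal disks dictated by the faces. A cell containing a corner meets no third face, so the quadrilateral condition holds. We obtain a normal surface with boundary $\beta_+\cup\beta_-$ that misses $K$. It has the given lines and corners, with the given quadrants, and these determine the tiling. So it is a spanning annulus.
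\end{proof}

The \emph{valence} of a line or boundary segment is the number of sides on it. Consecutive sides belong to faces on opposite sides of it. The faces at the two ends of a boundary segment also lie on opposite sides. Hence every valence is even and at least two. Since an annulus has Euler characteristic zero,
\begin{equation}\label{eq:GB}
\sum_{\text{lines}}(4-\text{valence})+\sum_{\text{boundary segments}}(2-\text{valence})=0 .
\end{equation}

\subsection{Flat regions}

Let $F$ be a normal spanning annulus of least weight. Two faces, or two unions of faces, are \emph{parallel} if they are normally isotopic. A face is \emph{exposed} if it meets a normal disk that is first or last among the disks of its type. There are at most $20t$ exposed faces. A connected union of faces, none of which is exposed, has an adjacent parallel copy on each side.

Two lines of valence two are called \emph{parallel} if their pairs of faces are parallel. Moving to one side until an exposed face appears, we see that these lines fall into at most $80t$ parallel classes.

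Lackenby \cite{L1} excluded large flat regions by finding a torus summand. The next lemma reaches the same goal by counting patterns.

\begin{lem}\label{lem:flat}
There is a constant $C$ such that $V(K)\le Ct^6(p+t^7)$, where $p$ is the number of lines of $F$ of valence two.
\end{lem}

\begin{proof}
Index the tiles of the square tiling of the plane by $\mathbb{Z}^2$. A \emph{placement} of a connected set of tiles is a map to $F$ that sends tiles to faces and respects common edges. It is determined by its restriction to one tile, and there are eight ways to map a tile onto a given face. Every placement is parallel to one that contains an exposed face. So the placements of a given set of $\ell$ tiles fall into at most $160t\ell$ parallel classes.

Put $k=10^6t^2$, $a=10^9t^3$ and $\Lambda=a+k+1$. Call a face \emph{bad} if one of its sides lies on a boundary segment or on a line of valence other than four. Call it bad also if it meets a normal disk whose type occurs fewer than $4\Lambda^2$ times. By \eqref{eq:GB}, there are at most $8p+8+40t\Lambda^2$ bad faces.

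We show that $F$ has at most $\Lambda^2$ times as many faces as bad faces. This proves the lemma, since the number of lines is at most twice the number of faces.

Suppose otherwise. Starting from a placed tile, go $i$ steps to the east and then $j$ steps to the north, where $0\le i,j<\Lambda$. These paths are reversible. So for some starting tile, none of them reaches a bad face. All vertices encountered have valence four, and we obtain a placement of the square $[0,a+k]^2$ without bad faces. We write $z\parallel z'$ if it restricts to parallel placements of the tiles $z$ and $z'$.

Consider the set $([0,a]\times\{0\})\cup(\{0\}\times[0,a])$ and its translates by the points of $[0,k]^2$. Since $(k+1)^2>160t(2a+1)$, two translates are placed in parallel. Move the origin to one of them, exchanging the axes if necessary. We obtain $(d_1,d_2)$ with $|d_1|\le k$ and $0<d_2\le k$ such that
\[
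(x,0)\parallel(x+d_1,d_2)\qquad(0\le x\le a).
\]
Next consider the set $([-k,k]\times\{0\})\cup(\{0\}\times[0,k])$ and its translates by $(i,0)$, where $k\le i\le a-k$. Since $a-2k>160t(3k+1)$, two of them, at $i<i'$, are placed in parallel. Thus $(i,y)\parallel(i',y)$ for $0\le y\le k$. Also, up to parallelism, the row $y=0$ has period $i'-i$ on the interval $[i-k,i'+k]$.

Take the tiles with $i\le x<i'$ and $0\le y<d_2$. Glue the east edge of $(i'-1,y)$ to the west edge of $(i,y)$. Glue the north edge of $(x,d_2-1)$ to the south edge of $(x',0)$, where $x'\equiv x-d_1$ modulo $i'-i$. By the relations above, each gluing joins complementary halves of normal quadrilaterals of the same type. So the normal disks of these faces give a nonzero solution of the matching equations with empty boundary.

This solution uses each disk type at most $4\Lambda^2$ times, and none of the faces is bad. Hence it can be subtracted from $F$, contrary to Lemma \ref{lem:JO}.
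\end{proof}

\section{The proof of the polynomial bound}

\subsection{Removing lines of valence two}

Let $v$ be a line of valence two in a rectangular annulus. By symmetry, assume that it is horizontal. Its faces $r_1,r_2$ lie on opposite sides of $v$, and cover complementary closed arcs $I_1,I_2$ of $v$.

A face that reaches a boundary circle of the cylinder of $v$ must lie over an arc between consecutive marked points of that circle. Two such arcs, one from each circle, cannot cover $v$. So we may assume that $r_2$ lies in the interior of the cylinder. This is where the nonpositive curvature of $R$ is essential.

Let $v_i$ be the line or boundary segment that contains the side of $r_i$ opposite to $v$, which we call the \emph{far side}. Let $A$ be the closed annulus between $v_2$ and $v$. All corners and nodes in $A$ lie over $I_1$. A face with a side in $A$ that passes over $I_2$ cannot leave $A$, for it would contain a corner of $r_2$. Therefore:
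\begin{equation}\label{eq:star}
\text{a horizontal side in $A$ either lies over $I_1$, or belongs to a face contained in $A$.}
\end{equation}

It follows that $v_1$ is not in $A$. Otherwise the far side of $r_1$, having the length of $I_1$, would be the whole arc of $v_2$ over $I_1$. Then $r_1$ and $r_2$ would form a sphere. For the same reason of length, $r_1$ does not pass through the part of $A$ over $I_1$.

Let $Z$ be the rectangle formed by the part of $A$ over $I_1$, the face $r_1$, and a short continuation beyond $v_1$ that contains no other horizontal line. If $v_1$ is a boundary segment, a single cylinder lies beyond it, and we continue $Z$ just past the first grid circle of that cylinder. The following is an analogue of the wrinkle reduction of \cite{DP}.

\begin{ope}\label{ope:wrinkle}
Slide all corners and nodes in $A-v$ vertically along $Z$, keeping their order. Those on $v_2$ are moved onto $v_1$. Each line in the interior of $A$, whether it belongs to $K$ or to the annulus, is moved to a new line just beyond $v_1$. Delete $v$, $v_2$, $r_1$ and $r_2$, and let the sides of the other faces follow their corners.
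\end{ope}

\begin{lem}\label{lem:wrinkle}
Operation \ref{ope:wrinkle} produces a rectangular link $K'$ with as many lines as $K$, and a rectangular annulus for $K'$ with two lines fewer than before. The links $K$ and $K'$ are related by an isotopy of complexity $t^{O(1)}$.
\end{lem}

\begin{proof}
The only corners and nodes in the interior of $Z$ are those that are moved. By \eqref{eq:star} and Definition \ref{def:rectann}, any other face can meet the interior of $Z$ only in the following ways.
\begin{itemize}
\item It crosses $r_1$ horizontally, strictly between $v$ and $v_1$. Then it contains no moved point there, either before or after the operation.
\item It lies in $A$ and passes over $I_2$. It is replaced by the face between the corresponding new lines that goes round the new cylinder outside $Z$. The annulus between these new lines contains only moved points, in their old arrangement.
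\item Its horizontal extent lies within that of $Z$. Its horizontal sides in $Z$ then lie on lines of $A-v$, and move with them. No point enters or leaves the face, since the vertical order in $Z$ is preserved.
\end{itemize}
So the third condition of Definition \ref{def:rectann} still holds.

On $v_1$, the far side of $r_1$ is replaced by the sides that covered the arc of $v_2$ over $I_1$. At each end of this arc, the face that met $r_2$ now occupies the quadrant vacated by $r_1$. So the first two conditions also hold. In the tiling, we have removed the disk $r_1\cup r_2$ and closed the hole by identifying $v_2$ with $v_1$. The result is again an annulus.

To realize the isotopy, take a line of $K$ in $A$. Push the corresponding point of $K$ off the binding, replacing it by the arc over $I_1$ between its two nodes, at a small level $\tau>0$. Slide these arcs along $Z$, together with the segments over their ends. Nothing is hit, because the interior of $Z$ contains no other node and no marked point. Then push the arcs back into the binding.
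\end{proof}

\begin{lem}\label{lem:stack}
Suppose that a normal spanning annulus of least weight has $m$ parallel lines of valence two. Then one application of Operation \ref{ope:wrinkle} gives a link $K'$ with $V(K')\le V(K)-2m$.
\end{lem}

\begin{proof}
Denote the lines by $v^1,\dots,v^m$, and use superscripts for the associated objects. Parallel faces cover the same grid points and contain no corners of each other. So of any two, one is strictly taller and narrower. We may therefore assume that $A^1\subset\dots\subset A^m$. All these annuli contain the same lines of $K$.

We first show that no $v_1^i$ lies in $A^m$. Suppose that one does. It lies in the same row as $v_1^m$, which is outside $A^m$. So one of the two boundary lines of $A^m$ lies between them or equals $v_1^i$. This line carries the far side of a face $r$ parallel to $r_1^m$. The face $r$ is not contained in $A^m$, so by \eqref{eq:star} its far side lies over $I_1^m$. That side crosses as many grid lines as $I_1^m$ does, so its ends lie in the same columns as the ends of $I_1^m$.

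If the line is $v^m$, then $r=r_1^m$, and the two ends of this face cover the same grid points. This is impossible, since its interior is embedded. If the line is $v_2^m$, then $r$ and $r_2^m$ share their two corners on it, and their remaining corners are normally parallel in pairs. They then give a closed summand, contrary to Lemma \ref{lem:JO}.

Now apply Operation \ref{ope:wrinkle} to $v^1$. This moves all lines of $K$ out of $A^m$, and leaves the faces $r_1^i,r_2^i$ unchanged for $i\ge2$. Apply the operation to $v^2,\dots,v^m$ in turn. These later operations do not move the link. We obtain a rectangular annulus for $K'$ with $V(K)-2m$ lines, and Lemma \ref{lem:dict} completes the proof.
\end{proof}

\subsection{Flat annuli}

\begin{lem}\label{lem:final}
Suppose that a normal spanning annulus $F$ of least weight has no line of valence two. Then an isotopy of complexity $t^{O(1)}$ makes $K$ disjoint from $\gamma'\times I$, for a curve $\gamma'$ isotopic to $\gamma$.
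\end{lem}

\begin{proof}
By \eqref{eq:GB}, every line has valence four and every boundary segment has valence two. So the tiling is a product. It consists of \emph{bands} of two faces each, separated by \emph{rings}. Each ring consists of one vertical line, one horizontal line and two corners. There are $O(t^{13})$ rings, by Lemma \ref{lem:flat}.

If there is no ring, the faces are $Q_s$ and $Q_{s'}$. Then these squares contain no node, and $K$ can be flattened against the other edges of $R$, away from $\gamma\times I$. So assume that there are rings.

A ring projects to a closed walk of length two homotopic to $\gamma$. By Lemma \ref{lem:quad} it lies on a wall, with one corner in each of the two squares of that wall. We denote it by $(u,h)$, where $u$ and $h$ are the heights of its vertical and horizontal lines. Its corners cut each of these lines into two arcs, one on each side of the wall. The two adjacent bands cover one arc each.

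For a side $\sigma$ of a wall, let $P_\sigma$ be the square of the wall edge whose face on side $\sigma$ has sign $+$. Let $P'_\sigma$ be the square of the other wall edge. From $P_\sigma$ one reaches side $\sigma$ by decreasing $x$ or increasing $y$. From $P'_\sigma$ the directions are reversed.

\begin{claim}
The two bands at a ring lie on opposite sides of its wall, and each band has one of two forms.
\begin{enumerate}
\item A \emph{crossing band} joins rings $(u,h)$ and $(u',h')$ on the two walls of a strip, and its faces contain the two joints of the strip. At the first wall it covers $\{x<u,\ y>h\}$ in $P_\sigma$ and $\{x>u,\ y<h\}$ in $P'_\sigma$. In the square of the edge from the black vertex of the first wall to the white vertex of the second, it covers
\[
\{x<u',\ y>h\}\cup\{x>u',\ y<h\}.
\]
The same holds with the walls exchanged. The first and last bands are degenerate crossing bands, with $u'=h'=1$ and $u'=h'=0$ respectively.
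\item A \emph{returning band} joins rings $(u,h)$ and $(u',h')$ on one wall, with $u<u'$ and $h<h'$, and lies on the same side $\sigma$ of both. One face covers $h<y<h'$, running along side $\sigma$ from $x=u$ in $P_\sigma$ to $x=u'$ in $P'_\sigma$. The other covers $u<x<u'$, running along side $\sigma$ from $y=h'$ in $P_\sigma$ to $y=h$ in $P'_\sigma$.
\end{enumerate}
\end{claim}

\noindent\emph{Proof of Claim A.}
Consider the face with its free corner at the top of $Q_s$. It cannot contain the bottom corner of $Q_s$, and its opposite corner lies in a wall square. So it leaves $Q_s$ through exactly one side. It ends in the next square, because it runs along a boundary segment. The same holds for $Q_{s'}$, and the two opposite corners lie on the same wall. This gives the stated form of the first band. The last band is treated in the same way.

Proceed by induction. Suppose that a band between two rings covers the arcs on side $\sigma$ of both lines of its first ring $(u,h)$. Let $f$ and $f'$ be its faces at the corners of this ring in $P_\sigma$ and $P'_\sigma$. Their sides together cover these two arcs.

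If $f$ contains a joint, both of its sides end in the squares next to $P_\sigma$. If $\sigma$ faces a strip, $f'$ then contains the other joint of the strip, and the band is crossing. If not, there are three edges on side $\sigma$ at each vertex of the wall. Both sides of $f'$ then cross several squares, so $f'$ contains a marked point, which is impossible. For the same reason, $f$ cannot lie inside $P_\sigma$.

In the remaining case $f$ runs along a cylinder. The second ring then has a line in that cylinder, so it lies on the same wall, and $f$ ends in $P'_\sigma$. If $f$ runs horizontally, it ends at heights $u'>u$ and $h'>h$, and the band is returning. If $f$ runs vertically, the same holds with the two rings exchanged.

In every case the band covers the arcs on a single side of its second ring. So the next band covers the arcs on the other side.\qed

\begin{claim}
The rings on a wall have the same order by $u$ as by $h$.
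\end{claim}

\noindent\emph{Proof of Claim B.}
Let a returning band join $(u,h)$ to $(u',h')$, and let $(u^*,h^*)$ be another ring on the wall. The two corners of this ring avoid the faces of the band. By Claim A, this gives $u<u^*<u'$ if and only if $h<h^*<h'$. So if $(u^*,h^*)$ is ordered inconsistently with one end of the band, it is ordered inconsistently with the other end.

Start from an inconsistent pair, and follow $F$ from one of the two rings until the first crossing band. The other ring is still inconsistent with the ring reached. One of its corners then lies in a face of the crossing band, a contradiction.\qed

\medskip
By Claim B, we may change the heights of the lines, keeping their order in each cylinder, so that $u=h$ for every ring. Next flatten each tetrahedron of $X$ against its edge $e$ of $R$. We arrange that the segment over $(x,y)$ runs along $e$ at height $(1-\tau)y+\tau x$, displaced towards the $+$ face by $\eta(y-x)\min(\tau,1-\tau)$, where $\eta$ is small. Both isotopies have polynomial complexity.

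If $g\ge2$, let $U$ be the strip together with thin collars outside the two walls. If $g=1$, let $U=\cS$. Write $U\times I=S^1\times\Delta$, where $S^1$ is parallel to $\gamma$. The cross-section $\Delta$ is a rectangle if $g\ge2$ and an annulus if $g=1$. Each wall gives a vertical segment in $\Delta$.

The part in $U\times I$ of the segment over $(x,y)\in Q_e$ projects to $\Delta$ as follows. We call the resulting arcs its \emph{chords}.
\begin{itemize}
\item If $e$ lies in a wall, the chord is a tent over the interval between the heights $x$ and $y$. It lies on side $\sigma$ if $y>x$ in $P_\sigma$, or if $y<x$ in $P'_\sigma$.
\item If $e$ crosses a strip, the chord is a straight segment between the walls.
\item Otherwise, each end of $e$ on a wall gives a short, nearly level chord across the collar.
\end{itemize}
All tents have the same slopes. So if the collars are thin and $\eta$ is small enough, two chords with distinct ends meet only when the order of their ends forces them to.

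Assign to a returning band the tent over $[h,h']$ on its side. Assign to a crossing band the straight segment from height $h$ to height $h'$. In each case this is the chord of a corner shared by the two faces of the band.

\begin{claim}
The chord of a band is not crossed by the chord of a node or of another band.
\end{claim}

\noindent\emph{Proof of Claim C.}
We check that a point whose chord crosses that of a band lies in the interior of a face of the band. Consider first a tent on side $\sigma$ coming from $P_\sigma$, so that $x<y$. It crosses the chord of a crossing band at height $h$ when $x<h<y$. It crosses the chord of a returning band when $x<h<y<h'$ or $h<x<h'<y$. All these regions are covered, by Claim A. The case of $P'_\sigma$ is symmetric.

A chord that leaves the wall on side $\sigma$ crosses the tent of a returning band when it starts at a height in $(h,h')$. It crosses the chord of a crossing band when their ends have opposite orders on the two walls. These regions are covered as well. Since no node or corner lies in the interior of a face, the claim follows.\qed

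\medskip
By Claims A and C, the chords of the bands form an embedded polygonal arc $\alpha$ from the top of $\Delta$ to the bottom. It has $t^{O(1)}$ segments, and $K$ is disjoint from $S^1\times\alpha$.

Suppose that $g\ge2$. The arc $\alpha$ cuts $\Delta$ into two polygons, each containing one vertical side of $\Delta$. Map each polygon to a square by a piecewise linear homeomorphism with $t^{O(1)}$ pieces, taking this vertical side to a side of the square. Compress the square linearly towards that side. Taking the product with $S^1$ gives an isotopy of $K$ of complexity $t^{O(1)}$. It is fixed on $\partial U\times I$, and it moves $K$ off $\gamma\times I$.

If $g=1$, then $\Delta$ cut along $\alpha$ is a single polygon. We compress it in the same way into a small disk, after which $K$ misses a parallel copy of $\gamma\times I$.
\end{proof}

\subsection{The proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
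Make $K$ rectangular by Lemma \ref{lem:rect}. Choose a normal spanning annulus of least weight. If it has a line of valence two, apply Lemma \ref{lem:stack} to a largest parallel class, and repeat with the new link. The number of lines of the link never changes, so the same bound $t$ holds throughout.

Each step reduces $V(K)$. As long as $V(K)\ge2Ct^{13}$, Lemma \ref{lem:flat} gives at least $V(K)/(2Ct^6)$ lines of valence two. They fall into at most $80t$ classes. Hence the step multiplies $V(K)$ by at most
\[
1-\frac{1}{80Ct^7}.
\]
By Corollary \ref{cor:exp}, we have $V(K)<2Ct^{13}$ after $O(t^8)$ steps. The process therefore stops after $O(t^{13})$ steps, and then Lemma \ref{lem:final} applies.

The whole isotopy has complexity $N^{O(1)}$. By Lemma \ref{lem:count}, it gives $N^{O(1)}$ moves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $sg(D)>sg(L)$. By Lemmas \ref{lem:exists} and \ref{lem:short}, some component of the supporting surface contains a destabilizing curve meeting $D$ at most $4c$ times. Apply Theorem \ref{thm:surface} to this component, with $N=O(c)$. By Lemma \ref{lem:lift}, $c^{O(1)}$ moves then take $D$ to a diagram obtained from it by making at least one real crossing virtual.

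Repeat this step. The number of real crossings decreases each time, so there are at most $c$ steps, and the same bound applies to each of them. The last diagram has supporting genus $sg(L)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $L$ is classical, then $sg(D^*)=0$, so $D^*$ is a classical diagram with at most $c$ crossings. By Theorem \ref{thm:K}, it represents $L$ as a classical link.

Lackenby proved that a classical diagram of the trivial knot with $c$ crossings can be made trivial by at most $(236c)^{11}$ moves \cite[Theorem 1.1]{L1}. He also proved that for each classical link $L$ there is a polynomial $p_L$ such that any two classical diagrams of $L$, with $c_1$ and $c_2$ crossings, differ by at most $p_L(c_1)+p_L(c_2)$ moves \cite[Theorem 1.1]{L2}. These results give the second and third statements.
\end{proof}

\section{Discussion}

We have shown that all superfluous genus can be removed from a virtual link diagram by polynomially many moves, with no net increase in the number of real crossings. Consequently, any bound on the number of moves between classical diagrams of a link also holds for its virtual diagrams, up to an additive polynomial term.

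Two tasks remain. The first concerns links of positive supporting genus. Theorem \ref{thm:main} reduces the comparison of two diagrams to the case where both have minimal genus, but it gives no bound in that case. The rectangular links of Section 3 may be a suitable setting for extending the hierarchies of \cite{L2} to thickened surfaces.

The second task is to find the moves efficiently. Our choice of move depends on an annulus of least weight, so the proof does not give a polynomial time algorithm. The degree of $P$ is also large, and we have made no attempt to reduce it.

\end{document}
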